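\documentclass[12pt,leqno]{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{hyp}{Hypothesis}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\im}{\operatorname{Im}}

\title[Discrete interlaced patterns: A short proof]
{Asymptotic geometry of discrete interlaced patterns: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A uniformly random Gelfand-Tsetlin pattern with a fixed top row encodes a
random lozenge tiling of a half-hexagon. Its liquid region is the set of
points at which a certain saddle-point equation has a non-real root. Duse
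and Metcalfe proved, for a general limiting top row, that this root maps
the liquid region homeomorphically onto the upper half-plane, and they
found the inverse.

We give a short proof of their theorem. The roots in question are the zeros
of the Cauchy transform of a function with the same sign as an explicit
quadratic. By partial fractions, each root makes this function orthogonal
to certain rational functions. Four choices of rational function then show
that the root is unique, and that every point of the half-plane occurs. The
same identity gives the parameterisation of the edge, and reduces their
classification of the real roots to a comparison of degrees.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random lozenge tilings and discrete Gelfand-Tsetlin patterns}

In this paper we give an elementary proof of the theorem of Duse and
Metcalfe, \cite{DM1}, which identifies the liquid region of a randomly
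tiled half-hexagon with the upper half-plane. The whole proof is in section
\ref{secLiq}, and uses only partial fractions and the implicit function
theorem. The later sections apply the same idea to the other two theorems
of \cite{DM1}. No result of that paper is assumed.

We first describe where the problem comes from. A discrete Gelfand-Tsetlin
pattern of depth $n$ has rows $y^{(r)} \in \Z^r$, $1 \le r \le n$, with
$y_i^{(r+1)} \ge y_i^{(r)} > y_{i+1}^{(r+1)}$. Once the top row is fixed,
such patterns correspond to lozenge tilings of a half-hexagon, the entries
marking the vertical lozenges. A top row made of two densely packed blocks
gives a hexagon, whose limit shape was found by Cohn {\em et al.},
\cite{CLP}. Petrov, \cite{Pet}, treated any finite number of blocks. Duse
and Metcalfe, \cite{DM1}, only require the rescaled empirical distribution
of the top row to converge to a measure of the following kind:

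\begin{hyp}
\label{hypmu}
$\mu$ is a compactly supported probability measure on $\R$ with a density
$\varphi : \R \to [0,1]$. The convex hull, $[a,b]$, of its support
satisfies $b-a>1$. We take $\varphi = 0$ outside $[a,b]$.
\end{hyp}

Under the uniform measure the particles form a determinantal process, whose
kernel is a double contour integral (see \cite{Pet} and \cite{DM1}). The
limiting saddle points of that integral are the roots of the function $f'$
defined below. All statements from here on concern this function alone.

\subsection{Statement of main results and comparison with earlier work}
\label{secMain}

For $\chi \in \R$ and $\eta \le 1$, set
\begin{equation*}
\xi := \chi+\eta-1, \qquad
h := \varphi - 1_{[\xi,\chi]}, \qquad
q(x) := (x-\xi)(x-\chi).
\end{equation*}
Let $S$ be the support of the measure $|h(x)| dx$, and define
\begin{equation*}
f'(w) = f'_{(\chi,\eta)}(w) := \int_S \frac{h(x) dx}{w-x},
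\qquad w \in \C \setminus S.
\end{equation*}
A {\em root} of $f'$ always means a zero in $\C \setminus S$. With
principal logarithms, and for non-real $w$,
\begin{equation}
\label{eqf'}
f'(w) = C(w) + \log(w-\chi) - \log(w-\xi),
\quad \text{where} \quad
C(w) := \int \frac{\mu[dx]}{w-x}.
\end{equation}
The rescaled half-hexagon and the upper half-plane are denoted by
\begin{equation*}
\PP := \{(\chi,\eta) : 0 \le \eta \le 1, \; \xi \ge a, \; \chi \le b\},
\qquad
\HH := \{w \in \C : \im w > 0\}.
\end{equation*}

\begin{definition}
The liquid region is
$\LL := \{(\chi,\eta) \in \PP : f' \text{ has a non-real root}\}$.
\end{definition}

The main result is theorem \ref{thmLiq}: On $\LL$ the root in $\HH$ is
unique and simple, and it defines a diffeomorphism from $\LL$ onto $\HH$
with an explicit inverse. This is theorem 2.1 of \cite{DM1}, together with
the root count on which it depends and the smoothness proved in section 4.2
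there. (Numbers refer to the arXiv version.)

\begin{definition}
An edge root is a real root, $t$, of $f'$ which is either repeated or
belongs to $\{\xi,\chi\}$. The edge, $\EE$, consists of those
$(\chi,\eta) \in \PP$ which have an edge root. Its subsets $\EE_\mu$,
$\EE_{\lambda-\mu}$, $\EE_0$, $\EE_1$, $\EE_2$ are defined, in this order,
by the conditions
\begin{equation*}
t \notin [\xi,\chi], \qquad \xi < t < \chi, \qquad \xi = t = \chi, \qquad
\xi < t = \chi, \qquad \xi = t < \chi.
\end{equation*}
\end{definition}

These are the five sets of \cite{DM1}. Theorem \ref{thmEdge} shows that the
edge root parameterises $\EE$, and lemma \ref{lemLoc} gives the local shape
of the resulting curve. Theorem \ref{thmRoots} bounds the number of roots
in each part of $\C \setminus S$. These two theorems recover theorems 2.3
and 3.1 of \cite{DM1}. We do not revisit the correlation kernel, or the set
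$\partial \LL \setminus \EE$, for which see \cite{DM1} and \cite{DM2}.

Let us compare the argument with earlier ones. Duse and Metcalfe count
roots by approximating $h(x) dx$ with atomic measures, finding a real root
between neighbouring atoms of equal sign, and passing to the limit with
Rouch\'e's theorem. Gorin, \cite[lemma 2.2]{Gor}, gives a concise version
of the atomic count. The homeomorphism then takes six further steps in
\cite{DM1}. These use an expansion at infinity and three moment
inequalities to show that $\LL$ is non-empty, Rouch\'e's theorem again,
invariance of domain, and a connectedness argument for surjectivity. We
know of no shorter complete proof in the literature.

Free probability suggests a second route. Equation (\ref{eqLin}), below, is
a fixed point equation for a self-map of $\HH$, so uniqueness can be drawn
from the Schwarz lemma, in the spirit of Belinschi and Bercovici,
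\cite{BB}. One must still show that the inverse map lands in $\PP$, for
instance through the Markov-Krein representation of $e^C-1$ (see Bufetov
and Gorin, \cite[section 1.5]{BG}). In our proof a single identity, lemma
\ref{lemOrth}, does both jobs, with no approximation and no representation
theorem.

The device behind that identity is classical. Playing orthogonality against
sign changes is the usual way to locate zeros of orthogonal polynomials,
\cite[section 3.3]{Sze}. Dividing a Cauchy transform by the polynomial of
its zeros is standard in rational approximation; see, for example, Fidalgo
Prieto and L\'opez Lagomasino, \cite{FL}. Comparing a density bounded by
$1$ with an indicator function belongs to the theory of the Markov moment
problem, \cite{KN}. Our contribution is to apply these ideas to $f'$. From
\cite{DM1} we keep the computation of the inverse, the use of the implicit
function theorem, and the continuation formula (\ref{eqExt}).

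\section{Geometry}

\subsection{The liquid region, $\LL$}
\label{secLiq}

Throughout this section $\chi \in \R$ and $\eta \le 1$ are arbitrary, so
that $(\chi,\eta)$ need not lie in $\PP$. Since $0 \le \varphi \le 1$, we
have $h \le 0$ on $[\xi,\chi]$ and $h \ge 0$ elsewhere. Hence
\begin{equation}
\label{eqSign}
qh \ge 0, \qquad \int h(x) dx = \eta, \qquad \int |h(x)| dx > 0.
\end{equation}
The last part holds because otherwise $\mu$ would be Lebesgue measure on an
interval of length $1$, whereas $b-a>1$. Next, for $w \in \HH$, the
function $x \mapsto -\im \frac1{w-x}$ is positive with integral $\pi$.
As $\varphi$ and $|h|$ are compactly supported and at most $1$,
\begin{equation}
\label{eqIm}
-\pi < \im C(w) < 0 \qquad \text{and} \qquad |\im f'(w)| < \pi.
\end{equation}

Call a monic real polynomial a {\em root polynomial} if each of its zeros
is a root of $f'$ of at least the same multiplicity. For example, since
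$f'(\bar w) = \overline{f'(w)}$, a root $w \in \HH$ gives the root
polynomial $(x-w)(x-\bar w)$. For real $x$ this equals $|x-w|^2$.

\begin{lem}
\label{lemOrth}
If $Q$ is a root polynomial and $p$ is a polynomial of smaller degree, then
\begin{equation*}
\int_S \frac{p(x)}{Q(x)} h(x) dx = 0.
\end{equation*}
\end{lem}

\begin{proof}
By partial fractions, $p/Q$ is a linear combination of functions
$(z-x)^{-k}$, where $k \ge 1$ and $z$ is a zero of $Q$ of multiplicity at
least $k$. The integral of such a function against $h$ is
$(-1)^{k-1} f^{(k)}(z)/(k-1)! = 0$.
\end{proof}

\begin{thm}
\label{thmLiq}
For each $(\chi,\eta) \in \LL$, $f'$ has exactly one root in $\HH$, denoted
by $W_\LL(\chi,\eta)$, and this root is simple. The set $\LL$ is open in
$\R^2$, and $W_\LL : \LL \to \HH$ is a real-analytic diffeomorphism. Its
inverse is $w \mapsto (\chi_\LL(w),\eta_\LL(w))$, where
\begin{align*}
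\chi_\LL(w)
&:= w + \frac{(w-\bar w)(e^{C(\bar w)}-1)}{e^{C(w)}-e^{C(\bar w)}}, \\
\eta_\LL(w)
&:= 1 + \frac{(w-\bar w)(e^{C(w)}-1)(e^{C(\bar w)}-1)}{e^{C(w)}-e^{C(\bar w)}}.
\end{align*}
\end{thm}

\begin{proof}
We prove three statements about pairs $(\chi,\eta)$ with $\eta \le 1$:
\begin{enumerate}
\item
Each $w \in \HH$ is a root of $f'_{(\chi,\eta)}$ for exactly one pair,
namely $(\chi_\LL(w),\eta_\LL(w))$. Moreover $\eta_\LL(w) < 1$.
\item
If $f'$ has a root in $\HH$, then $\eta > 0$, $\chi < b$ and $\xi > a$.
\item
$f'$ has at most one root in $\HH$, counting multiplicities.
\end{enumerate}
By (1) and (2), $w \mapsto (\chi_\LL(w),\eta_\LL(w))$ maps $\HH$ onto
$\LL$, and $\LL$ lies in the interior of $\PP$. By (3) this map is
injective, with inverse $W_\LL$. Its formula shows that it is
real-analytic. The theorem therefore follows once we add:
\begin{enumerate}
\setcounter{enumi}{3}
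\item
$\LL$ is open and $W_\LL$ is real-analytic.
\end{enumerate}

Step (1). By equation (\ref{eqIm}), $f'(w) = 0$ if and only if
$e^{f'(w)} = 1$. By equation (\ref{eqf'}), this says that
$(w-\chi) e^{C(w)} = w-\xi$, or equivalently
\begin{equation}
\label{eqLin}
(w-\chi)(e^{C(w)}-1) = 1-\eta.
\end{equation}
Equation (\ref{eqIm}) also gives $\im e^{C(w)} < 0$. So the imaginary part
of equation (\ref{eqLin}) determines a unique real $\chi$, and the real
part then determines $\eta$. Explicitly, subtracting the conjugate equation
gives $\chi = \chi_\LL(w)$, and substituting back gives
$\eta = \eta_\LL(w)$. Finally,
\begin{equation*}
1 - \eta_\LL(w) = - \frac{|e^{C(w)}-1|^2 \, \im w}{\im e^{C(w)}} > 0.
\end{equation*}

Step (2). Let $w \in \HH$ be a root, and take $Q(x) = |x-w|^2$ in lemma
\ref{lemOrth}. The polynomial $p = q-Q$ has degree at most $1$, so equation
(\ref{eqSign}) gives
\begin{equation*}
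\eta = \int h(x) dx = \int \frac{q(x) h(x)}{|x-w|^2} dx > 0.
\end{equation*}
If $\chi \ge b$, then $h$ vanishes to the right of $\chi$, and so
$(x-\xi) h(x) \le 0$ everywhere. The integral in the lemma is then negative
for $p = x-\xi$, a contradiction. If $\xi \le a$, then $h$ vanishes to the
left of $\xi$, and so $(x-\chi) h(x) \ge 0$ everywhere. Now $p = x-\chi$
gives a contradiction.

Step (3). Suppose that $w_1, w_2 \in \HH$ are distinct roots, or that
$w_1 = w_2$ is a repeated root. Then $Q(x) = |x-w_1|^2 |x-w_2|^2$ is a root
polynomial, and the lemma with $p = q$ gives
\begin{equation*}
\int \frac{q(x) h(x)}{|x-w_1|^2 |x-w_2|^2} dx = 0.
\end{equation*}
But this integral is positive by equation (\ref{eqSign}).

Step (4). The function $f'_{(\chi,\eta)}(u+iv)$ is real-analytic in
$(\chi,\eta,u,v)$ for $v>0$ and $\eta<1$. Its Jacobian with respect to
$(u,v)$ is $|f''(u+iv)|^2$, which is non-zero at a root by (3). By the
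implicit function theorem, each point of $\LL$ has a neighbourhood on which
$f'$ has a root in $\HH$ depending real-analytically on $(\chi,\eta)$. This
neighbourhood lies in $\LL$ by (2), and the root is $W_\LL$ by (3).
\end{proof}

This completes the proof of the main result.

\subsection{Extension to the boundary, $\partial \LL$}

Let $R$ be the open set of those $t \in \R$ which lie in an interval,
$I = (t_2,t_1)$, such that $\varphi = \sigma_-$ almost everywhere on
$(t_2,t)$ and $\varphi = \sigma_+$ almost everywhere on $(t,t_1)$, for some
$\sigma_\pm \in \{0,1\}$. The values
$(\sigma_-,\sigma_+) = (1,1), (1,0), (0,1)$ define subsets
$R_{\lambda-\mu}$, $R_1$, $R_2$ respectively. The value $(0,0)$ gives
$\R \setminus \supp(\mu)$, which we split into $R_\mu$, where $C \neq 0$,
and $R_0$, where $C = 0$. These five sets partition $R$.\footnote{This is
the set used in the proofs of \cite{DM1}, and in \cite{DM2}. In \cite{DM1}
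it is also written as the interior of the closure of
$R_\mu \cup R_0 \cup R_{\lambda-\mu}$. That set can be larger, for example
when $\supp(\mu)$ is a Cantor set.}

Fix $t \in R$, and put $C_I(w) := \int_{\R \setminus I} \frac{\mu[dx]}{w-x}$.
Integrating over $I$ gives
\begin{equation}
\label{eqExt}
e^{C(w)} = e^{C_I(w)}
\left( \frac{w-t_2}{w-t} \right)^{\sigma_-}
\left( \frac{w-t}{w-t_1} \right)^{\sigma_+}.
\end{equation}
So at least one of the pairs $(e^C,1)$ and $(1,e^{-C})$ continues
analytically to a neighbourhood of $t$, with real values on $\R$. The first
does unless $t \in R_1$, and the second does unless $t \in R_2$. Let
$(A,B)$ be such a pair, and define
\begin{equation*}
F(w) := (w-\chi) A(w) - (w-\xi) B(w), \qquad \Delta := A'B - AB'.
\end{equation*}
Equation (\ref{eqLin}) is equivalent to $F(w) = 0$. We now let $w$ and
$\bar w$ merge into a double zero of $F$. This is the familiar description
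of an arctic curve as an envelope of lines; compare Kenyon and Okounkov,
\cite{KO}, and Berggren {\em et al.}, \cite[section 6.4]{BBG}.

\begin{lem}
\label{lemBdd}
For each $t \in R$ we have $\Delta(t) < 0$, and the system
\begin{equation}
\label{eqSys}
F(t) = F'(t) = 0
\end{equation}
has exactly one solution, $(\chi,\eta) = (\chi_\EE(t),\eta_\EE(t))$. This
solution is real-analytic in $t$, and is the limit of
$(\chi_\LL(w),\eta_\LL(w))$ as $w \to t$ in $\HH$. In particular it lies in
$\overline{\LL} \subset \PP$, and does not depend on the choice of $(A,B)$.
\end{lem}

\begin{proof}
We have $\Delta = G'$, where $G := e^C$ for the first pair and
$G := -e^{-C}$ for the second. Equation (\ref{eqIm}) gives $\im G < 0$ on
$\HH$. If $c(w-t)^k$ is the first non-constant term in the Taylor series of
$G$, it follows that $c \sin(k\theta) \le 0$ for all $\theta \in (0,\pi)$.
Thus $k=1$ and $\Delta(t) = c < 0$.

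The system (\ref{eqSys}) is linear in $(\chi,\xi)$, with real-analytic
coefficients and determinant $\Delta(t)$. So it has a unique solution,
which is real-analytic. The point $(\chi_\LL(w),\eta_\LL(w))$ solves the
linear system
\begin{equation*}
F(w) = \frac{F(w) - F(\bar w)}{w - \bar w} = 0.
\end{equation*}
As $w \to t$ its coefficients tend to those of (\ref{eqSys}), and hence the
solutions converge.
\end{proof}

Solving the system gives the formulas of \cite{DM1}. For $t \notin R_1$,
with $A = e^C$,
\begin{equation*}
\chi_\EE(t) = t + \frac{A(t)-1}{A'(t)}, \qquad
\eta_\EE(t) = 1 + \frac{(A(t)-1)^2}{A'(t)}.
\end{equation*}
When $t \in R_2$, equation (\ref{eqExt}) gives $A(t) = 0$ and
$A'(t) = e^{C_I(t)}/(t-t_1)$ here. For $t \in R_1$ the second pair has
$B(t) = 0$ and $B'(t) = e^{-C_I(t)}/(t-t_2)$, so that $\chi_\EE(t) = t$ and
$\eta_\EE(t) = 1 - e^{C_I(t)} (t-t_2)$.

\subsection{The edge, $\EE$}

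Corollary \ref{corRoots}, which depends only on section \ref{secLiq}, shows
that $\EE \cap \LL = \emptyset$ and that each $(\chi,\eta) \in \EE$ has
just one edge root. Denote this root by $W_\EE(\chi,\eta)$.

\begin{thm}
\label{thmEdge}
$W_\EE$ is a bijection from $\EE$ onto $R$, its inverse is
$t \mapsto (\chi_\EE(t),\eta_\EE(t))$, and $\EE \subset \partial \LL$. The
sets $\EE_\mu, \EE_{\lambda-\mu}, \EE_0, \EE_1, \EE_2$ are disjoint, and
their images are $R_\mu, R_{\lambda-\mu}, R_0, R_1, R_2$ respectively.
\end{thm}

\begin{proof}
By lemma \ref{lemBdd} and corollary \ref{corRoots}, it is enough to prove
the following for $(\chi,\eta) \in \PP$:
\begin{enumerate}
\item
An edge root, $t$, lies in the part of $R$ named in the statement.
\item
An edge root, $t$, satisfies $F(t) = F'(t) = 0$.
\item
If $t \in R$ and $F(t) = F'(t) = 0$, then $t$ is an edge root.
\end{enumerate}

Step (1). Since $t \notin S$, we have $\varphi = 1_{[\xi,\chi]}$ almost
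everywhere near $t$. This shows that $t \in R$, and determines
$\sigma_\pm$. It only remains to separate $R_0$ from $R_\mu$. If
$\xi = t = \chi$, then $C(t) = f'(t) = 0$. If $t \notin [\xi,\chi]$, then
$f''(t) = 0 > C'(t)$, so $f' \neq C$ and $\xi < \chi$. In this case
$C(t) = \int_\xi^\chi \frac{dx}{t-x} \neq 0$.

Step (2). For non-real $w$, equation (\ref{eqf'}) gives
\begin{equation}
\label{eqF}
F(w) = (w-\xi) B(w) (e^{f'(w)}-1) = (w-\chi) A(w) (1-e^{-f'(w)}).
\end{equation}
The first product is $O((w-t)^2)$ if the root $t$ is repeated or equals
$\xi$. The second is $O((w-t)^2)$ if $t = \chi$.

Step (3). According as $B \equiv 1$ or $A \equiv 1$, equation (\ref{eqF})
gives
\begin{equation*}
e^{f'(w)} = 1 + \frac{F(w)}{w-\xi}
\qquad \text{or} \qquad
e^{-f'(w)} = 1 - \frac{F(w)}{w-\chi}.
\end{equation*}
The right hand side is analytic near $t$ and real on $\R$. It is
$1 + O(w-t)$, and it is $1 + O((w-t)^2)$ if $t \notin \{\xi,\chi\}$. By
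equation (\ref{eqIm}), its principal logarithm equals $\pm f'$ off the real
axis. So $f'$ continues analytically across an interval around $t$, with
real values there. Now $-\frac1\pi \im f'(u+iv)$ is the Poisson integral of
$h$, and tends to $h(u)$ for almost every $u$ as $v \downarrow 0$. Hence
$t \notin S$. The two estimates then show that $t$ is a root, and that it
is repeated if $t \notin \{\xi,\chi\}$.
\end{proof}

\subsection{Local shape of the edge curve}

Write $\gamma := (\chi_\EE,\eta_\EE)$, fix $t \in R$, and let $m$ be the
multiplicity of $t$ as a root of $f'_{\gamma(t)}$. Theorem \ref{thmEdge}
and corollary \ref{corRoots} give $m \in \{2,3\}$ on
$R_\mu \cup R_{\lambda-\mu}$, $m = 1$ on $R_0$, and $m \in \{1,2\}$ on
$R_1 \cup R_2$. These are the nine cases of \cite{DM1}, and one calculation
covers them all.

\begin{lem}
\label{lemLoc}
Let $k := m+1$ if $t \in R_0 \cup R_1 \cup R_2$, and $k := m$ otherwise. If
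$k=2$, then $\gamma'(t) \neq 0$ and the curvature of $\gamma$ at $t$ is
negative. If $k=3$, then $\gamma$ has a cusp of first order at $t$, i.e.,
$\gamma'(t) = 0$ and $\gamma''(t), \gamma'''(t)$ are linearly independent.
\end{lem}

\begin{proof}
Let $F_s$ denote $F$ with parameters $\gamma(s)$. Then $F_t$ vanishes to
order exactly $k$ at $t$: Use the first product in equation (\ref{eqF})
with $B \equiv 1$ if $t \notin R_1$, and the second with $A \equiv 1$ if
$t \in R_1$. Put $\xi_\EE := \chi_\EE + \eta_\EE - 1$. Differentiating
$F_s(s) = F_s'(s) = 0$ in $s$ gives
\begin{equation*}
\chi_\EE' A - \xi_\EE' B = 0, \qquad \chi_\EE' A' - \xi_\EE' B' = F_s''(s).
\end{equation*}
Thus $\gamma' = \kappa \mathbf{x}$, where $\kappa(s) := F_s''(s)/\Delta(s)$
and $\mathbf{x} := (B, A-B)$. Also
$\det(\mathbf{x},\mathbf{x}') = \Delta < 0$. If $k=2$, then
$\kappa(t) \neq 0$, and $\det(\gamma',\gamma'') = \kappa^2 \Delta < 0$ at
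$t$. If $k=3$, then $\kappa(t) = 0$ and $\gamma'(t) = 0$. Consequently
$\kappa'(t) = F_t'''(t)/\Delta(t) \neq 0$, and
$\det(\gamma'',\gamma''') = 2 (\kappa')^2 \Delta \neq 0$ at $t$.
\end{proof}

\section{The location of the roots of $f'$}

In this section we extend steps (2) and (3) of theorem \ref{thmLiq} to real
roots. Fix $(\chi,\eta) \in \PP$. We say that a function {\em has one sign}
if it is non-negative almost everywhere on $S$, or non-positive almost
everywhere on $S$.

\begin{lem}
\label{lemDeg}
Let $r$ and $D$ be monic real polynomials such that $rh$ and $D$ each have
one sign. Suppose that $D$ divides $rQ$ for some root polynomial $Q$. Then
$\deg D \le \deg r$. In the case of equality,
\begin{equation*}
\eta = \int_S \frac{r(x) h(x)}{D(x)} dx \neq 0.
\end{equation*}
\end{lem}

\begin{proof}
Put $p := rQ/D$. The function $ph/Q = rh/D$ is bounded on $S$, has one
sign, and is not almost everywhere zero. So its integral is non-zero, and
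lemma \ref{lemOrth} forces $\deg p \ge \deg Q$, i.e., $\deg D \le \deg r$.
In the case of equality, apply lemma \ref{lemOrth} to $p-Q$.
\end{proof}

We use the notation of \cite{DM1}. Let $S_1$, $S_2$, $S_3$ be the supports
of $|h(x)| dx$ restricted to $[\chi,b]$, $[\xi,\chi]$, $[a,\xi]$
respectively, and let
\begin{align*}
J_1 &:= (\sup S, +\infty), & J_2 &:= (-\infty, \inf S), \\
J_3 &:= (\sup S_2, \inf S_1), & J_4 &:= (\sup S_3, \inf S_2).
\end{align*}
Here $J_3$ or $J_4$ is empty if a set in its definition is empty. Let $J$
be the union of these four intervals, and $K_1, K_2, \ldots$ the other
components of $\R \setminus S$.

Let $r$ be the monic polynomial with a factor $x-\chi$ if $S_1$ and $S_2$
are non-empty, a factor $x-\xi$ if $S_2$ and $S_3$ are non-empty, and no
other factors. Then $rh$ has one sign, and $d := \deg r$ is the number of
sign changes of $h$. Finally, let $N(U)$ be the number of roots of $f'$ in
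$U$, counting multiplicities.

\begin{thm}
\label{thmRoots}
At most one of $J_1$ and $J_2$ contains a root, and
\begin{multline*}
N(\C \setminus \R) + N(J_1) + N(J_2)
+ 2 \left\lceil \frac{N(J_3)}2 \right\rceil
+ 2 \left\lceil \frac{N(J_4)}2 \right\rceil \\
+ 2 \sum_k \left\lfloor \frac{N(K_k)}2 \right\rfloor
\le d - 1_{(\eta = 0)}.
\end{multline*}
\end{thm}

\begin{proof}
If $t \in J_1$ and $t' \in J_2$ are roots, then $D = Q = (x-t)(x-t')$ is
negative on $S$. Lemma \ref{lemDeg}, with $q$ in place of $r$, gives
$\eta < 0$, which is false.

For the inequality, every finite collection of roots is contained among the
zeros of a root polynomial, $Q$. So we may let $N$ count only the zeros of
such a $Q$. Let $D$ be the monic polynomial with the following zeros:
\begin{itemize}
\item
all zeros of $Q$ in $(\C \setminus \R) \cup J$;
\item
an extra zero at $\chi$ if $N(J_3)$ is odd, and one at $\xi$ if $N(J_4)$ is
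odd;
\item
$2 \lfloor N(K_k)/2 \rfloor$ of the zeros of $Q$ in each $K_k$.
\end{itemize}
If $J_3$ is non-empty, then $x-\chi$ is a factor of $r$ and
$\chi \in \overline{J_3}$. The same holds for $J_4$ and $\xi$. Hence $D$
divides $rQ$, and $D$ is a product of factors of three kinds: $|x-z|^2$
with $z \in \HH$; $x-t$ with $t \in J_1 \cup J_2$; and $(x-t)(x-t')$ with
$t,t'$ in the closure of a single component of $\R \setminus S$. Each such
factor has one sign, and so $D$ does too. Since $\deg D$ is the left hand
side of the inequality, lemma \ref{lemDeg} gives the result.
\end{proof}

The twelve numbered assertions of \cite[theorem 3.1]{DM1} are read off from
the value of the right hand side:
\begin{itemize}
\item
The bound is $2$ when $d=2$ and $\eta>0$. Then $(\C \setminus \R) \cup J$
holds at most two roots, all in the same one of
$\C \setminus \R, J_1, \ldots, J_4$. Each $K_k$ holds at most three. If
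some $K_k$ holds two or more, then the others hold at most one each, and
$(\C \setminus \R) \cup J$ holds none. This gives (1--5).
\item
The bound is $1$ when $d=2$ and $\eta=0$, or when $d=1$ and $\eta>0$. Then
$(\C \setminus \R) \cup J_3 \cup J_4$ holds no roots, and $J_1 \cup J_2$
and each $K_k$ hold at most one. This gives (6--10).
\item
The bound is $0$ when $d=1$ and $\eta=0$, or when $d=0$ (which forces
$\eta>0$). Then $(\C \setminus \R) \cup J$ holds no roots, and each $K_k$
holds at most one. This gives (11--12).
\end{itemize}

It remains to prove the facts about edge roots which were used above.

\begin{cor}
\label{corRoots}
Suppose that $f'$ has an edge root, $t$. Then:
\begin{enumerate}
\item[(a)]
$f'$ has no other edge root, and no non-real root.
\item[(b)]
The orders of vanishing of $f'$ and $q$ at $t$ add up to $2$ or $3$.
\item[(c)]
$\eta > 0$.
\end{enumerate}
\end{cor}

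\begin{proof}
By the definition of an edge root, the sum in (b) is at least $2$. So
$(x-t)^2$ divides $qQ$ for some root polynomial $Q$, and lemma
\ref{lemDeg}, with $q$ in place of $r$, gives (c). If (a) or (b) failed,
then for a suitable $Q$ the product $qQ$ would be divisible by
$(x-t)^2 (x-t')^2$ with $t' \in \R$, or by $(x-t)^2 |x-w|^2$ with
$w \in \HH$. These are non-negative quartics, which the lemma excludes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB}
S. T. Belinschi and H. Bercovici.
A new approach to subordination results in free probability.
{\em J. Anal. Math.} 101 (2007), 357--365.

\bibitem{BBG}
T. Berggren, A. Borodin and T. George.
Dimer models on astroidal zig-zag graphs.
arXiv:2605.03896 (2026).

\bibitem{BG}
A. Bufetov and V. Gorin.
Representations of classical Lie groups and quantized free convolution.
{\em Geom. Funct. Anal.} 25 (2015), 763--814.

\bibitem{CLP}
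H. Cohn, M. Larsen and J. Propp.
The shape of a typical boxed plane partition.
{\em New York J. Math.} 4 (1998), 137--165.

\bibitem{DM1}
E. Duse and A. Metcalfe.
Asymptotic geometry of discrete interlaced patterns: Part I.
{\em Internat. J. Math.} 26 (2015), 1550093. arXiv:1412.6653.

\bibitem{DM2}
E. Duse and A. Metcalfe.
Asymptotic geometry of discrete interlaced patterns: Part II.
{\em Ann. Inst. Fourier} 70 (2020), 375--436.

\bibitem{FL}
U. Fidalgo Prieto and G. L\'opez Lagomasino.
Nikishin systems are perfect.
{\em Constr. Approx.} 34 (2011), 297--356.

\bibitem{Gor}
V. Gorin.
Bulk universality for random lozenge tilings near straight boundaries and
for tensor products.
{\em Comm. Math. Phys.} 354 (2017), 317--344.

\bibitem{KO}
R. Kenyon and A. Okounkov.
Limit shapes and the complex Burgers equation.
{\em Acta Math.} 199 (2007), 263--302.

\bibitem{KN}
M. G. Krein and A. A. Nudelman.
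{\em The Markov moment problem and extremal problems.}
American Mathematical Society, 1977.

\bibitem{Pet}
L. Petrov.
Asymptotics of random lozenge tilings via Gelfand-Tsetlin schemes.
{\em Probab. Theory Related Fields} 160 (2014), 429--487.

\bibitem{Sze}
G. Szeg\H{o}.
{\em Orthogonal polynomials.}
Fourth edition, American Mathematical Society, 1975.

\end{thebibliography}

\end{document}
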